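\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ef}{\mathfrak E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\GG}{\mathsf G}
\newcommand{\adm}{\mathrm{adm}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
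\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\title[A density criterion for modularity]{A density criterion for the modularity of multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yu proved that a linear combination of admissible multiple Eisenstein series of fixed weight is a modular form if all its Fourier coefficients are real. We show that in even weight it is enough for almost all coefficients in a single primitive arithmetic progression to be real. In odd weight the only exceptions are multiples of the Eisenstein series of depth one. This follows from an analogue of Serre's non-lacunarity theorem: a nonconstant linear combination of multiple Eisenstein series, of arbitrary weights and depths, has a positive proportion of nonzero Fourier coefficients in every primitive progression.
\end{abstract}
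\maketitle

\section{Introduction}

This paper shows that the modularity of a linear combination of multiple Eisenstein series can be detected from almost all of its Fourier coefficients in any one primitive arithmetic progression.

For $\tau$ in the upper half-plane $\HH$, order the points $m\tau+n$ of $\ZZ\tau+\ZZ$ lexicographically by $(m,n)$. An index $\Bbbk=(k_1,\dots,k_r)$ with all $k_i\ge2$ has weight $k_1+\dots+k_r$, and its multiple Eisenstein series is
\[
 G_\Bbbk(\tau)=\sum_{0\prec\lambda_1\prec\dots\prec\lambda_r}\lambda_1^{-k_1}\cdots\lambda_r^{-k_r}.
\]
The index is \emph{admissible} if $k_r\ge3$. Otherwise one uses Eisenstein summation. Let $\Ef_k$ be the complex span of the series of weight $k$, and let $\Ef_k^\adm$ be the span of the admissible ones. Put $\Ef_0=\Ef_0^\adm=\CC$, $\Ef=\sum_k\Ef_k$ and $\Ef^\adm=\sum_k\Ef_k^\adm$. Every $F\in\Ef$ has an expansion $\sum_{n\ge0}a_n(F)q^n$ in $q=e^{2\pi i\tau}$.

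These series go back to Gangl, Kaneko and Zagier \cite{GKZ}, and their Fourier expansions were determined in \cite{Ba12,BT}. Bachmann and Kanno \cite{BKa} proved that $\Ef$ is graded by weight. The space $\Ef_k^\adm$ contains the space $M_k$ of modular forms for $\SL_2(\ZZ)$. For $\mathbb A=\QQ$ or $\RR$ put $M_k^{\mathbb A}=M_k\cap\mathbb A[[q]]$. Answering a question of Bachmann, Yu \cite[Theorem~1.1]{Yu} proved
\begin{equation}\label{eq:yu}
 \Ef_k^\adm\cap\mathbb A[[q]]=M_k^{\mathbb A}
\end{equation}
by means of an exact transformation formula. Kina \cite{Ki} then studied a larger class of functions which obey this formula. For formal multiple Eisenstein series, Bachmann and Burmester \cite{BB} characterized quasimodularity by a coaction.

The criterion \eqref{eq:yu} involves every Fourier coefficient. Our main result needs much less. A \emph{primitive progression} is a set $\PP=\{n\ge1:n\equiv n_0\bmod N\}$ with $\gcd(n_0,N)=1$. We say that a property holds for \emph{almost all} $n\in\PP$ if the exceptions in $\PP$ have lower density zero.

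\begin{theorem}\label{thm:main}
Let $k\ge3$, $F\in\Ef_k^\adm$ and $\mathbb A=\QQ$ or $\RR$. Suppose that $a_n(F)\in\mathbb A$ for almost all $n$ in some primitive progression.
\begin{enumerate}
\item If $k$ is even, then $F\in M_k^{\mathbb A}$.
\item If $k$ is odd, then $F\in\mathbb A\cdot(2\pi i)^{-k}G_k$. In particular $F=0$ if $a_0(F)$ is also real.
\end{enumerate}
\end{theorem}

The functions in (ii) do satisfy the hypothesis. Theorem~\ref{thm:main} is deduced from \eqref{eq:yu} and the next theorem, which assumes neither admissibility nor a fixed weight.

\begin{theorem}\label{thm:density}
Let $H\in\Ef$ be nonconstant, and let $\PP$ be a primitive progression. There is $\eta=\eta(H,\PP)>0$ such that, for all large $X$,
\[
 \#\{n\in\PP:\ X\le n\le2X,\ a_n(H)\ne0\}\ge\eta X.
\]
\end{theorem}

Serre \cite{Se} proved that cusp forms of integral weight at least two have a positive proportion of nonzero coefficients, unless they are combinations of CM forms. See \cite{KRW,DG} for results in short intervals. Serre's proof uses finitely many Hecke eigenforms and their Galois representations. No such description is available for a general element of $\Ef$.

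\begin{example}
Let $\Delta$ be the discriminant form and $F=G_3^2\Delta\in\Ef_{18}^\adm$. Up to a constant factor, $\Ima a_n(F)$ is $\sum_{0<m<n}\sigma_2(m)a_{n-m}(\Delta)$. This sum has no main term. By Theorem~\ref{thm:density} it is nonzero for a positive proportion of all $n$.
\end{example}

The progression in Theorem~\ref{thm:main} cannot be replaced by the set of primes.

\begin{proposition}\label{prop:primes}
For every even $k\ge22$ there is $F\in\Ef_k^\adm\setminus M_k$ such that $a_p(F)$ is real for all primes $p$.
\end{proposition}

\begin{remark}
We do not prove Theorem~\ref{thm:main} for imprimitive progressions, or for arbitrary sets of positive density. Either extension would imply Lehmer's conjecture that $a_p(\Delta)\ne0$ for all primes $p$. Indeed, $F=iG_3\Delta$ has $\Ima a_n(F)=\zeta(3)a_n(\Delta)$. If $a_p(\Delta)=0$, this vanishes for all $n\equiv p\bmod p^2$.
\end{remark}

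To prove Theorem~\ref{thm:density}, we use Yu's formula to lift the homogeneous components of $H$ to functions on $\PSL_2(\ZZ)\backslash\PSL_2(\RR)$. They are discontinuous in general. If they grow fast enough at the cusp, then $a_n(H)$ correlates with Kloosterman sums, and this suffices. Otherwise we use the spectral decomposition, as Blomer and Harcos \cite{BH} did for shifted convolution sums. It approximates $a_n(H)$ by a long linear combination of Hecke eigenvalues of holomorphic forms and Maass forms. We then split off a large prime factor of $n$ and compare second and fourth moments, a device familiar from random multiplicative functions. One of the forms that occur must be known to be non-lacunary, and we have no such information for Maass forms. The key step is therefore Proposition~\ref{prop:hol}, which shows that the discontinuities force a holomorphic form to occur.

Section~\ref{sec:prelim} collects the known results on $\Ef$ that we use. In Section~\ref{sec:lift} we construct the lifts and divide Theorem~\ref{thm:density} into four cases. Three of them are settled in Section~\ref{sec:large} and the last in Section~\ref{sec:spectral}. Section~\ref{sec:final} contains the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:primes}.

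\section{Preliminaries}\label{sec:prelim}

We write $e(z)=e^{2\pi iz}$ and $S(n,m;c)=\sum^*_{a\bmod c}e((na+m\bar a)/c)$. The star restricts a sum to reduced residues, and $\bar a$ is the inverse of $a$. The letters $C$ and $c_0$ denote positive constants which may change from line to line. They, and all implied constants, may depend on the given elements of $\Ef$ and on $\PP$.

By \cite{Ba12} and \cite[Propositions~2.2 and~2.5]{BT}, an index $\Bbbk$ of weight $k$ satisfies
\begin{equation}\label{eq:fourier}
 G_\Bbbk=\zeta(\Bbbk)+\sum_{\Bbbk'}c_{\Bbbk'}g_{\Bbbk'}+g_\Bbbk .
\end{equation}
Here $g_\Bbbk\in(2\pi i)^kq\QQ[[q]]$ has coefficients of polynomial growth, the indices $\Bbbk'$ have weights $k'<k$, and $c_{\Bbbk'}$ is a rational combination of multiple zeta values of weight $k-k'$. Thus $1$ and the $g_\Bbbk$ of weight at most $k$ span $\Ef_0+\dots+\Ef_k$. In particular, $\Ef$ is spanned by series with rational coefficients.

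\begin{theorem}[{\cite[Main Theorems~A and~B]{BKa}, using \cite{BKM}}]\label{thm:BKa}
The algebra $\Ef$ is the direct sum of the $\Ef_k$, and the linear relations among the $G_\Bbbk$ are spanned by rational ones. It is the polynomial algebra $\Ef^\adm[G_2]$. The derivations $D=2\pi i\,d/d\tau$ and $\delta=-\frac12\partial/\partial G_2$ preserve the rational span of $1$ and the $G_\Bbbk$. They change the weight by $2$ and $-2$, and $[\delta,D]$ is multiplication by $k$ on $\Ef_k$.
\end{theorem}

Hence there is a $\CC$-linear map $H\mapsto H^\sharp$ on $\Ef$ with $1^\sharp=1$ and
\[
 G_\Bbbk^\sharp=\sum_{n\ge0}(-1)^k\,\overline{a_n(G_\Bbbk)}\,q^n .
\]
It is the linear extension of the map $\flat$ of \cite{Yu}. It is multiplicative, fixes $G_2$ and commutes with $D$. In \eqref{eq:fourier} it changes the sign of the terms whose multiple zeta values have odd weight, and there are none of weight one. Therefore
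\[
 H-H^\sharp=\sum_{l\ge3}\partial_lH
\]
with linear maps $\partial_l\colon\Ef_k\to\Ef_{k-l}$ which commute with multiplication by $G_2$. See \cite[Lemma~4.6]{Yu} and \cite[Lemma~2.5]{Ki}. We also put $\partial_2=-\pi i\,\partial/\partial G_2$.

For $u\in\QQ$ with denominator $c_u\ge1$, choose $\gamma_u\in\SL_2(\ZZ)$ with bottom row $(c_u,-c_uu)$. Then $\gamma_uu=\infty$ and $G_2|_2\gamma_u=G_2-\pi i/(\tau-u)$. By linearity, Yu's transformation formula takes the following form.

\begin{theorem}[{\cite[Theorem~1.5]{Yu}}]\label{thm:Yu}
For $A\in\Ef_k^\adm$ and $x\in\QQ$ we have, with absolute convergence,
\[
 A|_k\gamma_x=(-1)^kA+\sum_{u\in\QQ,\ u\ge x}(A-A^\sharp)|_k\gamma_u .
\]
In particular, $A=A^\sharp$ implies $A\in M_k$.
\end{theorem}

\section{Lifting to the space of lattices}\label{sec:lift}

In this section we extend Theorem~\ref{thm:Yu} to real $x$ and determine the behaviour of the resulting functions at the cusp.

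For $\tau\in\HH$ and $x\in\RR$ put $t_x=1/(\tau-x)$. For $H\in\Ef_k$ define, by induction on $k$,
\begin{equation}\label{eq:Phi}
 \Phi_H(\tau,x)=(-1)^k(e^{t_x\partial_2}H)(\tau)+\sum_{u\in\QQ,\ u\ge x}\ \sum_{l\ge3}\Big(\frac{t_u}{c_u}\Big)^l\,\Phi_{\partial_le^{(t_x-t_u)\partial_2}H}(\tau,u).
\end{equation}
The exponentials are finite sums in which $t_x$ and $t_u$ are scalars, and $\Phi_H$ is extended linearly to $H\in\Ef$.

\begin{lemma}\label{lem:Phi}
Let $H\in\Ef_k$. Then $\Phi_H$ is holomorphic in $\tau$ and left continuous in $x$. On every half-plane $\Ima\tau\ge y_0>0$, both $\Phi_H$ and its total variation in $x$ are bounded. For $x\in\QQ$ we have $\Phi_H(\tau,x)=(H|_k\gamma_x)(\tau)$.
\end{lemma}

\begin{proof}
The first assertions follow by induction, because $t_x$, its total variation and $\sum_u|t_u/c_u|^3$ are bounded for $\Ima\tau\ge y_0$. For the last one we may take $H=AG_2^a$ with $A\in\Ef^\adm_{k-2a}$. Multiply the formula of Theorem~\ref{thm:Yu} by $(G_2-\pi it_x)^a$. Its left side becomes $H|_k\gamma_x$. Since
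\[
 \partial_le^{(t_x-t_u)\partial_2}H=\big(G_2-\pi i(t_x-t_u)\big)^a\partial_lA,\qquad G_2|_2\gamma_u=G_2-\pi it_u,
\]
the induction hypothesis identifies its right side with \eqref{eq:Phi}.
\end{proof}

For admissible $H$, the first term of the next expansion appears in \cite[Lemma~2.6]{Ki}.

\begin{lemma}\label{lem:cusp}
Let $H\in\Ef_k$. There are left continuous functions $\rho_{H,j}$ of bounded variation on $\RR/\ZZ$ such that, for every $M\ge0$,
\[
 \Phi_H(\tau,x)=\sum_{0\le j<M}\frac{\rho_{H,j}(x)}{(\tau-x)^j}+O_M\big((\Ima\tau)^{-M}\big)\qquad(\Ima\tau\ge\tfrac12,\ x\in\RR).
\]
\end{lemma}

\begin{proof}
We use induction on $k$. By Lemma~\ref{lem:Phi}, $\Phi_{AG_2^a}=\Phi_A\cdot(G_2-\pi it_x)^a$, so we may assume $\partial_2H=0$. The first term of \eqref{eq:Phi} is then a constant plus $O(e^{-2\pi\Ima\tau})$. Insert the expansions of the $\Phi_{\partial_lH}$ into the second term, and put $w=\tau-x$. Up to an acceptable error we obtain finitely many series
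\[
 \sum_{u\in\QQ/\ZZ}b(u)\sum_{n\ge0}\big(w-\{u-x\}-n\big)^{-j},\qquad j\ge3,\quad b(u)\ll c_u^{-3}.
\]
By the Euler--Maclaurin formula, the inner sum is a linear combination of the terms $B_i(\{u-x\})w^{1-j-i}$ with $0\le i\le M$, where $B_i$ is the Bernoulli polynomial. The error is $\ll\int_0^\infty|w-s|^{-j-M}ds\ll(\Ima\tau)^{-M}$. Since $\sum_u|b(u)|<\infty$, the function $\sum_ub(u)B_i(\{u-x\})$ is left continuous and has bounded variation.
\end{proof}

Let $\GG=\PSL_2(\RR)$ and $\Gamma=\PSL_2(\ZZ)$. We identify $\GG$ with $\HH\times\mathbb P^1(\RR)$ by $g\mapsto(gi,g\infty)$. A Haar measure is $d^2\tau\,dx/(\Ima\tau\,|\tau-x|^2)$, where $d^2\tau$ is Lebesgue measure. For $H\in\Ef_k$ put
\[
 \Theta_H(\tau,x)=(\Ima\tau)^{k/2}\Big(\frac{\tau-x}{|\tau-x|}\Big)^k\Phi_H(\tau,x),\qquad\Theta_H(\tau,\infty)=(\Ima\tau)^{k/2}H(\tau).
\]
Lemma~\ref{lem:Phi} gives $\Theta_H(\tau,x)=\Theta_H(\gamma_x\tau,\infty)$ for rational $x$. By left continuity, $\Theta_H$ is a function on $\Gamma\backslash\GG$. For a modular form it is the usual lift. For any function $\Psi$ on $\Gamma\backslash\GG$ we write
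\[
 \widehat\Psi(n,y)=\int_0^1\Psi(u+iy,\infty)e(-nu)\,du,\qquad\text{so that}\quad\widehat\Theta_H(n,y)=y^{k/2}a_n(H)e^{-2\pi ny}.
\]

Let $\alpha(H)$ be the largest $\alpha\in\{1,\dots,k\}$ with $\rho_{H,k-\alpha}\ne0$, and let $\alpha(H)=0$ if there is none. Put $Y(\tau)=\max_{\gamma\in\Gamma}\Ima\gamma\tau$. Lemma~\ref{lem:cusp} and invariance give
\begin{equation}\label{eq:height}
 \Theta_H(\tau,x)\ll Y(\tau)^{\alpha(H)-k/2}.
\end{equation}
Let $0<y<1$ and $T\ge1$. The inequality $Y(u+iy)\ge T$ requires a fraction $a/c$ with $c\le(yT)^{-1/2}$ and $|u-a/c|\le c^{-1}(y/T)^{1/2}$. Hence
\begin{equation}\label{eq:measure}
 Y(u+iy)\le1/y,\qquad\operatorname{meas}\{u\in\RR/\ZZ:Y(u+iy)\ge T\}\le2/T.
\end{equation}
Together with \eqref{eq:height} this yields
\begin{equation}\label{eq:L2}
 \sum_{n\ge0}|a_n(H)|^2e^{-4\pi ny}=\int_0^1|H(u+iy)|^2du\ll y^{1-2\alpha(H)}+y^{-k}\log\frac1y\qquad(0<y\le\tfrac12).
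\end{equation}

\subsection{The four cases}
From now until the end of Section~\ref{sec:spectral}, let $H$ be as in Theorem~\ref{thm:density}. Write $H=H_0+\dots+H_k$ with $H_i\in\Ef_i$ and $H_k\ne0$, so that $k\ge2$. Put $\alpha_i=\alpha(H_i)$ and $\alpha=\max_i\alpha_i$. Put $\rho=\rho_{H_k,(k-1)/2}$ for odd $k$, and $\rho=0$ for even $k$. One of the following holds.
\begin{enumerate}[label=\Roman*.]
\item $\alpha>(k+1)/2$.
\item $\alpha=(k+1)/2$, and $\rho$ is not constant.
\item $\alpha=(k+1)/2=\alpha_i$ for some $i<k$, and $\rho$ is constant.
\item $\alpha_k\le(k+1)/2$, $\alpha_i\le k/2$ for all $i<k$, and $\rho$ is constant.
\end{enumerate}

\begin{lemma}\label{lem:E}
In Cases III and IV, let $\Ec$ be the function on $\Gamma\backslash\GG$ which vanishes for $Y(\tau)\le1$ and is given for $\Ima\tau>1$ by
\[
 \Ec(\tau,x)=\rho\,(\Ima\tau)^{k/2}\Big(\frac{\tau-x}{|\tau-x|}\Big)^k(\tau-x)^{-(k-1)/2}.
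\]
Then $\Theta^\circ=\Theta_{H_k}-\Ec$ is bounded, and $\Ec$ is orthogonal to all cusp forms. For $n\ge1$ and $y<1$,
\[
 \widehat\Ec(n,y)\ll\sqrt y\sum_{d\mid n,\ d<y^{-1/2}}\exp\Big(-c_0\sqrt{\log(y^{-1/2}/d)}\Big).
\]
\end{lemma}

\begin{proof}
Boundedness follows from Lemma~\ref{lem:cusp}. Orthogonality holds because, for $\Ima\tau>1$, the function $\Ec$ depends only on $\tau-x$. For the estimate we may assume $\rho\ne0$, so $k\ge3$ is odd. At the point $(a/c+y(v+i),\infty)$ with $\gcd(a,c)=1$ and $c^2y(1+v^2)<1$, the value of $\Ec$ is $\rho\,c^{-1}y^{-1/2}(-v-i)^{-(k+1)/2}$. Therefore
\[
 \widehat\Ec(n,y)=\rho\sqrt y\int_\RR\frac{e(-nyv)}{(-v-i)^{(k+1)/2}}\sum_{c^2y(1+v^2)<1}\frac{S(n,0;c)}c\,dv .
\]
We have $\sum_{c<Z}S(n,0;c)/c=\sum_{d\mid n}\sum_{j<Z/d}\mu(j)/j$. The inner sum is empty for $d\ge Z$, and otherwise it is $\ll\exp(-c_0\sqrt{\log(Z/d)})$ by the prime number theorem. For each $d$, split the integral at $|v|=(y^{-1/2}/d)^{1/2}$ to obtain the bound.
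\end{proof}

\section{Correlation with Kloosterman sums}\label{sec:large}

In this section we prove Theorem~\ref{thm:density} in Cases I--III. Put $K=H$ in Cases I and II, and $K=H-H_k$ in Case III. Write $\PP(X)=\PP\cap[X,2X]$ and
\[
 b(n)=X^{1-\alpha}a_n(K)e^{-2\pi n/X}.
\]
By \eqref{eq:L2},
\begin{equation}\label{eq:b2}
 \sum_n|b(n)|^2\ll X\quad\text{in Cases I and III},\qquad\sum_n|b(n)|^2\ll X\log X\quad\text{in Case II}.
\end{equation}
Fix a nonzero smooth function $V\ge0$ supported in $(1,2)$, and let $\widehat V(v)=\int V(\xi)e(-\xi v)d\xi$. A bounded function $h$ on $\RR/\ZZ$ with Fourier coefficients $\hat h(n)$ satisfies
\begin{equation}\label{eq:conv}
 \sum_nV(n/X)\hat h(n)e(nr)=\int_\RR h(r+v/X)\widehat V(v)\,dv .
\end{equation}
Let $s$ be the largest weight of a component $H_s$ of $K$ with $\alpha_s=\alpha$. Put $\rho_*=\rho_{H_s,s-\alpha}$ and
\[
 \theta(m)=\sum_{d\mid N}\mu(d)d^{s-2\alpha}\hat\rho_*(md^2)\qquad(m\in\ZZ).
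\]
Thus $\theta=\prod_{p\mid N}(1-p^{s-2\alpha}U_p)\hat\rho_*$, where $(U_ph)(m)=h(p^2m)$. As $s<2\alpha$, each factor is invertible on $\ell^\infty(\ZZ)$ and on $\ell^\infty(\ZZ\setminus\{0\})$. The function $\rho_*$ is nonzero and left continuous, so we can fix $m$ with $\theta(m)\ne0$. In Case II we have $s=k$ and $\rho_*=\rho$, and we choose $m\ne0$.

\begin{lemma}\label{lem:corr}
There is a constant $\kappa\ne0$ such that, for $c\le X^{1/(8k)}$ coprime to $N$,
\[
 \sum_{n\in\PP}V(n/X)b(n)S(n,m;c)=\kappa Xc^{s-2\alpha}\big(\theta(m)\varphi(c)+O(\sigma_0(c))\big)+O(X^{1/2}).
\]
\end{lemma}

\begin{proof}
Let $r=a'/c'$ be a reduced fraction with $c'\le Nc$. Put $x=-\overline{a'}/c'$, $z=(v+i)/X$ and $w=-1/(c'^2z)$. Lemma~\ref{lem:Phi} gives $H_j(r+z)=(c'w)^j\Phi_{H_j}(x+w,x)$. For $|v|\le X^{1/8}$ we have $|w|\le X$ and $\Ima w\gg X^{1/2}$. So Lemma~\ref{lem:cusp} with $M=2k$ gives
\[
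 K(r+z)=(-z)^{-\alpha}\sum_jc'^{\,j-2\alpha}\rho_{H_j,j-\alpha}(x)+O(c^kX^{\alpha-1}),
\]
where $j$ runs over the weights of the components of $K$ with $\alpha_j=\alpha$. In \eqref{eq:conv} the range $|v|>X^{1/8}$ is negligible, because $K(r+z)\ll X^C$. Hence
\begin{equation}\label{eq:exp}
 \sum_nV(n/X)b(n)e(nr)=N\kappa Xc'^{\,s-2\alpha}\big(\rho_*(x)+O(1/c')\big)+O(c^k).
\end{equation}
Here $N\kappa=\int(-v-i)^{-\alpha}\widehat V(v)dv$ is a nonzero multiple of $\int V(\xi)\xi^{\alpha-1}e^{-2\pi\xi}d\xi>0$.

The indicator function of $\PP$ is $N^{-1}\sum_{d\mid N}\sum^*_{h\bmod d}e((n-n_0)h/d)$. So we apply \eqref{eq:exp} with $r=a/c+h/d$ and $c'=cd$. Then
\[
 x\equiv-\bar a\bar d^{\,2}/c-\bar h\bar c^{\,2}/d\pmod1,\qquad e(m\bar a/c)=e(-md^2x).
\]
As $a$ varies, $x$ runs over a translate of the reduced fractions with denominator $c$. Since $\rho_*$ has bounded variation, M\"obius inversion gives
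\[
 \sideset{}{^*}\sum_{a\bmod c}\rho_*(x)e(-md^2x)=\varphi(c)\hat\rho_*(md^2)+O(\sigma_0(c)).
\]
Finally $\sum^*_he(-n_0h/d)=\mu(d)$, because $\PP$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density} in Cases I and III]
Take for $c$ a fixed large prime. Then the sum in Lemma~\ref{lem:corr} has absolute value $\gg X$. In Case I we conclude by \eqref{eq:b2} and the Cauchy--Schwarz inequality.

In Case III put $b'(n)=b(n)+\sqrt X\,\widehat{\Theta^\circ}(n,1/X)$, so that
\[
 X^{1-\alpha}a_n(H)e^{-2\pi n/X}=b'(n)+\sqrt X\,\widehat\Ec(n,1/X).
\]
Since $\Theta^\circ$ is bounded, $\sum|b'(n)|^2\ll X$. By \eqref{eq:conv}, replacing $b$ by $b'$ changes the sum in Lemma~\ref{lem:corr} by $O(\sqrt X)$. Thus $\sum_{n\in\PP(X)}|b'(n)|\gg X$. It follows that, for some $\eta>0$, we have $|b'(n)|\ge\eta$ for at least $2\eta X$ integers $n\in\PP(X)$.

Now use the bound of Lemma~\ref{lem:E} for $\sqrt X\,\widehat\Ec(n,1/X)$. The divisors $d\le\sqrt X/Z$ contribute on average over $n\le2X$ at most
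\[
 C\sum_{d\le\sqrt X/Z}d^{-1}\exp\Big(-c_0\sqrt{\log(\sqrt X/d)}\Big).
\]
This is less than $\eta^2/4$ for a large fixed $Z$. By Erd\H os's multiplication table theorem \cite{Er}, only $o(X)$ integers $n\le2X$ have a divisor in $[\sqrt X/Z,\sqrt X]$. Hence $\sqrt X\,|\widehat\Ec(n,1/X)|<\eta$ for all but $\eta X$ integers $n\le2X$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density} in Case II]
We recover the logarithm in \eqref{eq:b2} by using many moduli. Let $R=X^{1/(200k)}$. Let $r\le R$ run over the squarefree integers coprime to $mN$, and let $p$ run over the primes in $(R^{10},R^{20}]$. Put
\[
 \psi(n)=\sum_pZ_p(n),\qquad Z_p(n)=\sum_r\frac{S(n,m;rp)}{rp}=\sum_r\frac{S(n\bar p,m\bar p;r)}r\cdot\frac{S(n\bar r,m\bar r;p)}p .
\]
Here $s-2\alpha=-1$ and $\sum_{r,p}\varphi(rp)(rp)^{-2}\gg\log X$. So Lemma~\ref{lem:corr} gives
\begin{equation}\label{eq:psi}
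 \Big|\sum_{n\in\PP}V(n/X)b(n)\psi(n)\Big|\gg X\log X .
\end{equation}
Let $\EE$ be the mean over a full period in $n$. The function $\psi^4$ is a sum of at most $R^{84}$ terms, each bounded by $1$ and of period at most $R^{84}$. Hence $\sum_{X\le n\le2X}\psi(n)^4=X\,\EE\psi^4+O(R^{168})$.

Fix $n$ modulo all $r$, and let $\EE'$ be the conditional mean. The $Z_p$ are then independent real random variables of mean zero, and $|Z_p|\le2R/\sqrt p\le1$ by Weil's bound. Since $p>R^2$ and $p\nmid m$,
\[
 \EE'\,S(n\bar r,m\bar r;p)S(n\bar r',m\bar r';p)=\sideset{}{^*}\sum_{a\bmod p}e\big(ma(\bar r^2-\bar r'^2)/p\big)=p\,\mathbf 1_{r=r'}-1 .
\]
This and the Brun--Titchmarsh inequality give
\[
 \sum_p\EE'Z_p^2\le\sum_p\frac1p\sum_r\frac{S(n\bar p,m\bar p;r)^2}{r^2}\ll\sum_r\frac1{r^2\varphi(r)}\sideset{}{^*}\sum_{v\bmod r}S(nv,mv;r)^2 .
\]
The last inner sum is multiplicative in $r$. For a prime $\ell\nmid m$ the map $a\mapsto na+m\bar a$ is at most two-to-one modulo $\ell$. So for $r=\ell$ the inner sum is at most $2\ell(\ell-1)-(\ell-1)^2=(\ell-1)(\ell+1)$. Therefore $\sum_p\EE'Z_p^2\ll\sum_r\sigma_1(r)r^{-2}\ll\log X$, and
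\[
 \EE'\psi^4\le3\Big(\sum_p\EE'Z_p^2\Big)^2+\sum_p\EE'Z_p^4\ll(\log X)^2 .
\]
If $N_X$ is the number of $n\in\PP(X)$ with $b(n)\ne0$, then \eqref{eq:psi}, \eqref{eq:b2} and H\"older's inequality give
\[
 X\log X\ll(X\log X)^{1/2}\big(X(\log X)^2\big)^{1/4}N_X^{1/4}.
\]
Thus $N_X\gg X$.
\end{proof}

\section{The spectral case}\label{sec:spectral}

Throughout this section we are in Case IV.

\subsection{A holomorphic component}

\begin{proposition}\label{prop:hol}
There is a holomorphic cuspidal Hecke eigenform $f_0$ such that $\Theta^\circ$ has a nonzero projection to the subrepresentation of $L^2(\Gamma\backslash\GG)$ generated by $\Theta_{f_0}$.
\end{proposition}

We first separate the frequencies in \eqref{eq:Phi}. Let $K\in\Ef_j$, $n\ge0$, $x\in\RR$ and $w\in\CC$ with $\Rea w<-1$. Put $w_u=w+x-u$, and define recursively
\begin{equation}\label{eq:A}
 A_n^K(w,x)=(-1)^ja_n(e^{\partial_2/w}K)+\sum_{u\in\QQ,\ u\ge x}\ \sum_{l\ge3}(c_uw_u)^{-l}A_n^{\partial_le^{(1/w-1/w_u)\partial_2}K}(w_u,u).
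\end{equation}
We have $\sum_{u\ge x}|c_uw_u|^{-3}\ll|\Rea w|^{-2}$. By induction, $A_n^K$ is holomorphic on the whole half-plane $\Rea w<-1$, has period $1$ in $x$, is $O((n+1)^C)$, and tends to $(-1)^ja_n(K)$ as $w\to-\infty$. Comparison with \eqref{eq:Phi} gives
\begin{equation}\label{eq:PhiA}
 \Phi_K(x+w,x)=\sum_{n\ge0}A_n^K(w,x)e(nx)e(nw)\qquad(\Rea w<-1,\ \Ima w>0).
\end{equation}
Call $K$ \emph{one-sided} if $\int_0^1A_n^K(w,x)e(-\nu x)\,dx=0$ for all $w$ and all integers $n,\nu\ge1$.

\begin{lemma}\label{lem:onesided}
A one-sided $K\in\Ef_k$ is a linear combination of the series $D^jG_{k-2j}$ with $k-2j\ge2$ and of series $D^jf$ with cusp forms $f$ of weight $k-2j$.
\end{lemma}

\begin{proof}
Let $n\ge1$. By \eqref{eq:A}, the derivative of $A_n^K$ with respect to $x$ is the finite measure
\begin{equation}\label{eq:measureA}
 \Big(\frac{\partial A_n^K}{\partial w}+\frac{A_n^{\partial_2K}}{w^2}\Big)dx-\sum_{u\in\QQ/\ZZ}\ \sum_{l\ge3}(c_uw)^{-l}A_n^{\partial_lK}(w,u)\,\delta_u
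\end{equation}
on $\RR/\ZZ$, where $\delta_u$ is the point mass. Its Fourier coefficients of positive index vanish. The Ces\`aro limit of these coefficients is its mass at $0$, so $\sum_lw^{-l}A_n^{\partial_lK}(w,0)=0$.

Suppose that $\partial_lK$ is nonconstant for some $l\ge3$. Take the least such $l$, and choose $n\ge1$ with $a_n(\partial_lK)\ne0$. Multiplying the last identity by $w^l$ and letting $w\to-\infty$ gives a contradiction. Hence $K-K^\sharp$ is constant, and \eqref{eq:measureA} has no point masses. It follows that $\partial_2K$ is one-sided. By iteration,
\begin{equation}\label{eq:const}
 \partial_2^aK-(\partial_2^aK)^\sharp\in\CC\qquad\text{for all }a\ge0 .
\end{equation}

Write $K=\sum_aK_aG_2^a$ with $K_a\in\Ef_{k-2a}^\adm$. If all the constants in \eqref{eq:const} vanish, then $K_a=K_a^\sharp$ by descending induction on $a$, so $K_a\in M_{k-2a}$ by Theorem~\ref{thm:Yu}.

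For even $k$ they do vanish, since $\sharp$ preserves constant terms in even weight. So $K$ is quasimodular, and the assertion is the usual decomposition of quasimodular forms into derivatives.

For odd $k$ we conclude that the solutions of \eqref{eq:const} are determined by the constants with $0\le a\le(k-3)/2$. So they form a space of dimension at most $(k-1)/2$. The $(k-1)/2$ series $D^jG_{k-2j}$ are linearly independent. They satisfy \eqref{eq:const}, because $\partial_2^aD^jG_{k-2j}$ is a multiple of $D^{j-a}G_{k-2j}$ for $a\le j$ and is zero for $a>j$. Hence they span this space.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\Theta_{H_k}$ is orthogonal to $\Theta_f$ for all holomorphic cusp forms $f$ of all weights, then $H_k$ is one-sided.
\end{lemma}

\begin{proof}
Fix $m\ge1$. For $z\in\HH$ put $w=-1/z$, $v=\Ima z$ and
\[
 B(z)=w^k\int_0^1\Phi_{H_k}(x+w,x)e(-mx)\,dx=v^{-k/2}\int_0^1\Theta_{H_k}(x+w,x)e(-mx)\,dx .
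\]
This function is holomorphic. By \eqref{eq:height} and \eqref{eq:measure},
\begin{equation}\label{eq:B}
 B(z)\ll v^{-k/2}\big(1+(\Ima w)^{1/2}\big)=v^{-k/2}+v^{-(k-1)/2}|z|^{-1}.
\end{equation}
Hence $B(z)=\langle T,e(\xi z)\rangle$ for a tempered distribution $T$ in $\xi$ with support in $[0,\infty)$. It has finite order. So it can be applied to rapidly decreasing smooth functions on $(0,\infty)$ whose extension by zero is sufficiently often differentiable.

\emph{Step 1: orthogonality to Bessel functions.} Let $\ell$ be large and even. Unfold the inner product of $\Theta_{H_k}$ with the lift of the $m$-th Poincar\'e series of weight $\ell$. The hypothesis gives
\begin{equation}\label{eq:unfold}
 \int_\HH B(z)\,\overline{z^{-\ell}e(-m/z)}\,v^{(k+\ell)/2-1}\,d^2z=0 .
\end{equation}
The unfolding is justified by absolute convergence. Indeed, with the majorant \eqref{eq:B} the integral is $\ll\int_0^\infty(1+Y^{1/2})Y^{\ell/2-2}e^{-2\pi mY}dY$. This majorant decreases under $z\mapsto z+i\epsilon$. So \eqref{eq:unfold} is the limit as $\epsilon\to0^+$ of the same integral with $B(z+i\epsilon)$.

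Put $s=4\pi\sqrt{m\xi}$. The function $z^{-\ell}e(-m/z)$ is a constant multiple of
\[
 \int_0^\infty\xi^{(\ell-1)/2}J_{\ell-1}(s)e(\xi z)\,d\xi .
\]
Apply Parseval's formula in $\Rea z$, and then integrate $e^{-4\pi\xi v}v^{(k+\ell)/2-1}$ over $v$. Both steps are allowed if $\ell$ is large compared with $k$ and the order of $T$. We obtain
\begin{equation}\label{eq:bessel}
 \lim_{\epsilon\to0^+}\big\langle T,\ \xi^{-(k+1)/2}J_{\ell-1}(s)e^{-2\pi\epsilon\xi}\big\rangle=0 .
\end{equation}

\emph{Step 2: a spectral gap.} Choose a large integer $L\equiv k\bmod2$. Define an even tempered distribution $T_1$ on $\RR$ by $\langle T_1,h\rangle=\langle T,\xi^{L/2}(h(s)+h(-s))\rangle$. For the odd integer $\nu=L+k+1$, equation \eqref{eq:bessel} gives
\[
 \lim_{\epsilon\to0^+}\big\langle T_1,\ s^{-\nu}J_{\nu+2j}(s)e^{-\epsilon s^2}\big\rangle=0\qquad(j\ge0).
\]
The recurrence $2nJ_n(s)/s=J_{n-1}(s)+J_{n+1}(s)$ extends this to all larger integers $\nu$. The function $s^{-\nu}J_{\nu+2j}(s)$ and its derivatives are $O(|s|^{-\nu})$, so for large $\nu$ we may put $\epsilon=0$.

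By Gegenbauer's integral, $s^{-\nu}J_{\nu+2j}(s)$ is a nonzero multiple of
\[
 \int_{-1}^1(1-t^2)^{\nu-1/2}C_{2j}^{\nu}(t)e^{ist}\,dt,
\]
where $C^\nu_{2j}$ is an even polynomial of degree $2j$. Every even function in $C_c^\infty(-1,1)$ is a limit in $C^{\nu-1}[-1,1]$ of even polynomials multiplied by $(1-t^2)^{\nu-1/2}$. Hence the Fourier transform $\widehat T_1$, taken with the kernel $e^{ist}$, vanishes on $(-1,1)$.

Put $B_1(z)=\langle T,\xi^{L/2}e(\xi z)\rangle$. The function $e(\xi z)$ is a Gaussian in $s$, so $B_1(z)$ is a constant multiple of $z^{-1/2}\langle\widehat T_1,e(mt^2w)\rangle$. Consequently
\begin{equation}\label{eq:B1}
 B_1(z)\ll|w|^Ce^{-2\pi(m-1/2)\Ima w}\qquad(\Ima w\ge1).
\end{equation}

\emph{Step 3: return to $B$.} Put $j=\lfloor L/2\rfloor$. We claim that
\begin{equation}\label{eq:Bj}
 B^{(j)}(z)=R(w)+O\big(|w|^Ce^{-2\pi(m-1/2)\Ima w}\big)\qquad(\Rea w<-2,\ \Ima w\ge1),
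\end{equation}
where $R$ is holomorphic and of polynomial growth on the whole half-plane $\Rea w<-2$. For even $k$, the derivative $B^{(j)}$ is a multiple of $B_1$, and $R=0$.

For odd $k$ it is a multiple of $\int_z^{i\infty}B_1(z')(z'-z)^{-1/2}dz'$. As $L$ is large, $B_1(z')\ll(\Ima z')^{-2}$ for $z'\to i\infty$ in vertical strips. By this and \eqref{eq:B1}, we may integrate first from $z$ to $0$ along $z'=-1/(w+it)$, $t\ge0$, and then along the positive imaginary axis. The first part gives the error term in \eqref{eq:Bj}. The second part is holomorphic for $\Rea z>0$ and is $O((\Rea z)^{-1/2})$. Since $\Rea z\ge|w|^{-2}$ for $\Rea w<-2$, this proves the claim.

By \eqref{eq:PhiA} we also have $B^{(j)}(z)=\sum_{n\ge0}P_n(w)e(nw)$, where
\[
 P_n(w)e(nw)=\Big(w^2\frac d{dw}\Big)^j\Big(w^ke(nw)\int_0^1A_n^{H_k}(w,x)e((n-m)x)\,dx\Big).
\]
The $P_n$ are holomorphic and $O((n+1)^C|w|^C)$ on $\Rea w<-2$. A holomorphic function of polynomial growth on this half-plane vanishes if it decays exponentially along the ray $-3+i\RR_{>0}$, since otherwise its logarithmic integral over $\Rea w=-3$ would converge. Therefore \eqref{eq:Bj} gives successively
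\[
 P_0=R,\qquad P_1=0,\quad\dots,\quad P_{m-1}=0 .
\]
For $1\le n<m$, the function in the last large parentheses is thus a polynomial in $1/w$. It decays exponentially as $\Ima w\to\infty$, so it is zero. Since $m$ was arbitrary, $H_k$ is one-sided.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hol}]
Suppose that all these projections vanish. By Lemmas~\ref{lem:E}, \ref{lem:gap} and \ref{lem:onesided},
\[
 H_k=\sum_j\beta_jD^jG_{k-2j}+\sum_jD^jf_j
\]
with cusp forms $f_j$ and constants $\beta_j$. The mean square \eqref{eq:L2} is $O(y^{-k}\log(1/y))$ for $H_k$ and for each $D^jf_j$. If some $\beta_j\ne0$, then the least such $j$ dominates the first sum. Its $n$-th coefficient is then $\gg n^{k-j-1}\ge n^{k/2}$ for all large $n$, and its mean square is $\gg y^{-k-1}$. Hence all $\beta_j$ vanish.

Up to a constant, $\Theta_{D^jf_j}$ is the $j$-th right derivative of $\Theta_{f_j}$ along the upper unipotent subgroup. This is clear for $x=\infty$, and it follows everywhere by invariance and left continuity. So $\Theta_{H_k}$ lies in the sum of the representations in question. But $\langle\Theta^\circ,\Theta_{H_k}\rangle=\|\Theta_{H_k}\|^2\ne0$, a contradiction.
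\end{proof}

\subsection{Hecke eigenvalues at primes}

Let $\mathcal B$ be the set of normalized cuspidal Hecke eigenforms for $\SL_2(\ZZ)$, holomorphic or Maass. Let $\lambda_f(n)\in\RR$ be the unitarily normalized eigenvalues. Let $t_f\ge1$ be the weight or the spectral parameter, so that $\#\{f:t_f\le Q\}\ll Q^2$. These forms are not dihedral, and no two of them are twists of each other. We use the following results.
\begin{enumerate}[label=(\alph*)]
\item The lifts $\Sym^2f$, and $f\boxtimes f'$ for $f\ne f'$, are cuspidal on $\GL_3$ and $\GL_4$, and $\Sym^2f$ determines $f$. See \cite{GJ} and \cite[Theorems~M and~4.1.2]{Ra}. The exterior square of $f\boxtimes f'$ has the Satake parameters of $\Sym^2f\boxplus\Sym^2f'$. So $f\boxtimes f'$ determines $\{f,f'\}$ by \cite{JS}.
\item Let $\Pi$ be $f$ or one of these lifts, and let $\chi$ be a character modulo $N$. Then $L(s,\Pi\otimes\chi)$ has no exceptional zero \cite{HR,Ban,RW}. If the analytic conductor of $\Pi$ is at most $\exp((\log x)^{1/4})$, the prime number theorem \cite[Theorem~5.13]{IK} therefore gives, uniformly in $\Pi$,
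\[
 \sum_{p\le x}\chi(p)\lambda_\Pi(p)\log p\ll x\exp(-c_0\sqrt{\log x}).
\]
\item Let $\Pi$ run over distinct cuspidal representations of $\GL_d$ over $\QQ$, $d\le4$, with trivial central character and analytic conductor at most $Q'$. There is an absolute constant $C$ such that, for $Q\ge1$ and $x\ge(2QQ')^C$,
\[
 \sum_{x<p\le x+x/Q}\Big|\sum_\Pi\beta_\Pi\lambda_\Pi(p)\Big|^2\ll\frac x{Q\log x}\sum_\Pi|\beta_\Pi|^2 .
\]
This is the dual form of the pre-sifted large sieve of Thorner and Zaman \cite[Section~4]{TZ}, with a small power of $x$ as sifting parameter.
\end{enumerate}

\begin{lemma}\label{lem:anti}
Let $x$ be large, $2\le Q\le\exp((\log x)^{1/5})$ and $\gcd(a,N)=1$. Let $\beta=(\beta_0,(\beta_f)_{t_f\le Q})$ be a complex vector with Euclidean norm $\|\beta\|$. Then
\[
 \Big|\beta_0+\sum_{t_f\le Q}\beta_f\lambda_f(p)\Big|\ge\frac12\|\beta\|
\]
for $\gg_Nx/(Q\log x)$ primes $p\equiv a\bmod N$ in $(x,x+x/Q]$.
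\end{lemma}

\begin{proof}
Let $Z(p)$ be the expression inside the absolute value, and let $\EE$ be the mean over these primes. Their number is $\asymp_Nx/(Q\log x)$. We have
\[
 \lambda_f(p)^2=1+\lambda_{\Sym^2f}(p),\qquad\lambda_f(p)\lambda_{f'}(p)=\lambda_{f\boxtimes f'}(p).
\]
By (b), the Gram matrix of $1$ and the $\lambda_f(p)$ differs entrywise from the identity by $O(\exp(-c_0\sqrt{\log x}))$. It has $O(Q^2)$ rows, so $\EE|Z|^2=(1+o(1))\|\beta\|^2$.

The same identities write $Z^2$ as a constant plus three sums over representations of $\GL_2$, $\GL_3$ and $\GL_4$. By (a), these representations are cuspidal and distinct. The constant and the Euclidean norms of the three coefficient vectors are $O(\|\beta\|^2)$. Hence (c) gives $\EE|Z|^4\ll_N\|\beta\|^4$. The Paley--Zygmund inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density} in Case IV}

For a smooth function $\Psi$ on $\Gamma\backslash\GG$, let $\|\Psi\|_r$ be the largest supremum norm of its right derivatives of order at most $r$, in a fixed basis of the Lie algebra. Assume that these are all finite. We need two standard facts.

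First, the spectral decomposition and the Kirillov model \cite[Section~2]{BH} give
\begin{equation}\label{eq:spec}
 \sqrt n\,\widehat\Psi(n,y)=\sum_{f\in\mathcal B}\lambda_f(n)W_f(ny)+\int_0^\infty\lambda_t(n)W_t(ny)\,dt\qquad(n\ge1),
\end{equation}
where $\lambda_t(n)=\sum_{ab=n}(a/b)^{it}$. For holomorphic $f$, the map $\Psi\mapsto W_f$ is the projection to the representation generated by $\Theta_f$, followed by a nonzero multiple of an isometry into $L^2(\RR_{>0},du/u)$. In general, the norm of $W_f$ or $W_t$ in this space is bounded by that of the corresponding component of $\Psi$, times a polynomial in $t_f$ or $t$. The operator $u\,d/du$ corresponds to a right derivative. Put $[W]=\sup_u(|W(u)|+|uW'(u)|)$. Sobolev's inequality and powers of the Casimir operator then give, for an absolute constant $r$,
\begin{equation}\label{eq:sob}
 \sum_ft_f^2[W_f]+\int_0^\infty(1+t)[W_t]\,dt\ll\|\Psi\|_r .
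\end{equation}

Second, closed horocycles equidistribute with a power saving \cite{Sa,St}. For the Haar probability measure,
\begin{equation}\label{eq:equi}
 \int_0^1\Psi(u+iy,\infty)\,du=\int_{\Gamma\backslash\GG}\Psi+O(y^{c_0}\|\Psi\|_r).
\end{equation}

\begin{lemma}\label{lem:smooth}
For large $J$ there is a smooth function $\Psi_J$ on $\Gamma\backslash\GG$, with bounded derivatives of all orders, such that $\|\Psi_J\|_r\ll J^C$ and, for $y<1$,
\[
 \int_{\Gamma\backslash\GG}|\Theta^\circ-\Psi_J|^2\ll\frac1J,\qquad\int_0^1|\Theta^\circ-\Psi_J|^2(u+iy,\infty)\,du\ll\frac1J+y^{c_0}J^C .
\]
\end{lemma}

\begin{proof}
Let $\epsilon=J^{-k-5}$, and fix a left invariant Riemannian metric on $\GG$. Let $\chi$ be a smooth probability density on the $\epsilon$-ball around $1$, obtained by rescaling a fixed bump function. Let $\Omega(g)$ be the oscillation of $\Theta^\circ$ on the open $2\epsilon$-ball around $g$. Put
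\[
 \Psi_J(g)=\int\Theta^\circ(gh)\chi(h)\,dh,\qquad\Omega_1(g)=\int\Omega(gh)\chi(h)\,dh .
\]
Since $\Theta^\circ$ is bounded, both functions have $\|\cdot\|_r\ll\epsilon^{-r}$, and $|\Theta^\circ-\Psi_J|^2\ll|\Theta^\circ-\Psi_J|\le\Omega_1$. By \eqref{eq:equi} for $\Omega_1$, it suffices to prove $\int\Omega\ll1/J$.

Take $\tau$ in the standard fundamental domain. Outside a set of measure $O(1/J)$ we have $\Ima\tau\le J$, $|\Ima\tau-1|\ge1/J$ and $|x|\le J^2$. On the $2\epsilon$-ball around such a point, $\tau$ and $x$ vary by at most $\epsilon'=C\epsilon J^4$, and $\Ec$ is smooth. By Lemma~\ref{lem:Phi} and Cauchy's estimate, $\Phi_{H_k}$ is uniformly Lipschitz in $\tau$ there. Hence
\[
 \Omega(\tau,x)\ll J^{k/2}\big(\epsilon'+\operatorname{Var}_{[x-\epsilon',x+\epsilon']}\Phi_{H_k}(\tau,\cdot)\big).
\]
The total variation is bounded, so the integral of the right side is $\ll J^{k/2}\epsilon'\ll1/J$.
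\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density} in Case IV]
Put $J=\exp((\log X)^{1/10})$, and apply \eqref{eq:spec} to $\Psi_J$. Let $f_0$ be as in Proposition~\ref{prop:hol}. As $X\to\infty$, the function $W_{f_0}$ converges in $L^2$ to a nonzero function. So there are $U,c_1>0$, independent of $X$, such that for large $X$ we have $|W_{f_0}|\ge2c_1$ on a subset of $[U,2U]$ of measure at least $c_1$.

Put $y=U/X$ and $Q=J^{C_1}$, with a sufficiently large constant $C_1$. Put $X_j=X(1+1/Q)^j$, and consider the intervals $I_j=(X_j,X_{j+1}]$ contained in $[X,2X]$. By \eqref{eq:sob}, $W_{f_0}(ny)$ varies by $o(1)$ on each $I_j$. Hence $|W_{f_0}(X_jy)|\ge c_1$ for $\gg Q$ indices $j$. Call these indices good.

For $n\in I_j$ define $E(n)$ by
\begin{equation}\label{eq:approx}
\begin{split}
 \sqrt n\,y^{k/2}e^{-2\pi ny}a_n(H)={}&\sum_{t_f\le Q}\lambda_f(n)W_f(X_jy)+\int_0^\infty\lambda_t(n)W_t(ny)\,dt\\
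 &+\sqrt n\,\widehat\Ec(n,y)+E(n).
\end{split}
\end{equation}
We claim that
\begin{equation}\label{eq:error}
 \sum_j\sum_{n\in I_j}|E(n)|^2\ll X/J .
\end{equation}
The components $H_i$ with $i<k$ contribute $O(\log X)$ by \eqref{eq:L2}, since $\alpha_i\le k/2$. The difference $\Theta^\circ-\Psi_J$ contributes $O(X/J)$ by Lemma~\ref{lem:smooth} and Parseval's formula. It remains to account for dropping the terms with $t_f>Q$ and for replacing $W_f(ny)$ by $W_f(X_jy)$. We have $\sum_{n\le2X}\lambda_f(n)^2\ll t_fX(\log X)^3$, by Deligne's bound for holomorphic forms and by \cite[Section~8.2]{Iw} for Maass forms. By Minkowski's inequality and \eqref{eq:sob}, these two changes contribute $O(XJ^C/Q^2)$. This proves \eqref{eq:error}.

Next we choose the cofactors of a large prime. Thorner's effective Sato--Tate theorem \cite[Theorem~1.1]{Th} states that the numbers $\lambda_{f_0}(p)$, $p\le x$, have discrepancy $O(\log\log x/\sqrt{\log x})$ with respect to the Sato--Tate measure. Hence the primes with $|\lambda_{f_0}(p)|<1/\log p$ have a convergent sum of reciprocals. The squarefree integers coprime to $N$ and to all these primes therefore have positive density. Let $\mathcal M$ consist of those which are at most $X^{1/3}$ and have at most $2\log\log X$ prime factors. By the Hardy--Ramanujan theorem,
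\begin{equation}\label{eq:M}
 \sum_{m\in\mathcal M}\frac1m\gg\log X .
\end{equation}
For $m\in\mathcal M$ and large $X$ we have $\sigma_0(m)\le(\log X)^2$ and
\[
 c_1|\lambda_{f_0}(m)|\ge c_1\exp\big(-2(\log\log X)^2\big)\ge4J^{-1/4}.
\]

Fix $m\in\mathcal M$ and a good index $j$. Let $n=mp\in I_j$ with a prime $p\equiv n_0\bar m\bmod N$. Then $p\ge X^{2/3}$, so every divisor of $n$ below $y^{-1/2}$ divides $m$. Lemma~\ref{lem:E} gives $\sqrt n\,\widehat\Ec(n,y)\ll1/J$. Moreover $\lambda_t(n)=\lambda_t(m)(p^{it}+p^{-it})$. So by \eqref{eq:sob}, the integral in \eqref{eq:approx} equals $\beta_0+O(1/J)$ with $\beta_0$ independent of $p$. The right side of \eqref{eq:approx} is therefore
\[
 \beta_0+\sum_{t_f\le Q}\beta_f\lambda_f(p)+E(n)+O(1/J),\qquad\beta_f=\lambda_f(m)W_f(X_jy).
\]
Here $\|\beta\|\ge|\beta_{f_0}|\ge4J^{-1/4}$. Apply Lemma~\ref{lem:anti} with $x=X_j/m$. It gives $\gg X/(mQ\log X)$ primes $p$ for which $a_n(H)\ne0$ or $|E(n)|\ge J^{-1/4}$.

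Different pairs $(m,p)$ give different $n$. Summing over the good $j$ and over $m\in\mathcal M$, and using \eqref{eq:M}, we obtain $\gg X$ such integers $n\in\PP(X)$. By \eqref{eq:error}, only $O(XJ^{-1/2})$ of them have $|E(n)|\ge J^{-1/4}$. All the others satisfy $a_n(H)\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:primes}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda\colon\CC\to\QQ$ be a $\QQ$-linear map which vanishes on $\mathbb A$. Since $\Ef$ is spanned by series with rational coefficients, $F^\Lambda=\sum_n\Lambda(a_n(F))q^n$ lies in $\Ef$. Almost all of its coefficients in the progression vanish, so it is constant by Theorem~\ref{thm:density}. As $\Lambda$ was arbitrary, $a_n(F)\in\mathbb A$ for all $n\ge1$.

Let $k$ be even. Write $F=F'+iF''$, where $F'$ and $F''$ are real combinations of the admissible $G_\Bbbk$ of weight $k$. Conjugating the Fourier coefficients of $F$ gives $F'^\sharp-iF''^\sharp$. Thus $F-F'^\sharp+iF''^\sharp$ is constant. Its component of weight $k$ is $2iF''$, so $F''=0$. Hence $a_0(F)$ is real, and $F\in M_k$ by \eqref{eq:yu}. Since $M_k$ has a basis with rational coefficients, each constant $F^\Lambda$ lies in $M_k$ and is therefore zero. So $F\in M_k^{\mathbb A}$.

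Let $k$ be odd. The series $(2\pi i)^{-k}G_k$ has nonzero rational coefficients for $n\ge1$, and its constant term is nonzero and purely imaginary. So for some $\beta\in\RR$, all coefficients of $F-\beta(2\pi i)^{-k}G_k$ are real. This difference vanishes by \eqref{eq:yu}, and the coefficient of $q$ shows that $\beta\in\mathbb A$.
\end{proof}

The last proof uses relations among divisor sums at primes, in the manner of Craig, van Ittersum and Ono \cite{CIO}.

\begin{proof}[Proof of Proposition~\ref{prop:primes}]
Let $3\le a<b$ be odd with $a+b\le k$, and put $\nu=(k-a-b)/2$. There are $\lfloor(k-4)^2/16\rfloor$ such pairs, which exceeds $k-3$ for $k\ge22$. Consider the Rankin--Cohen bracket
\[
 F_{a,b}=\sum_{r+s=\nu}(-1)^r\binom{\nu+a-1}s\binom{\nu+b-1}rD^rG_a\,D^sG_b .
\]
Theorem~\ref{thm:BKa} gives $\delta D^rG_a=r(a+r-1)D^{r-1}G_a$, and hence $\delta F_{a,b}=0$. So $F_{a,b}$ is a rational combination of admissible series of weight $k$.

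The series $G_a-\zeta(a)$ and $G_b-\zeta(b)$ have purely imaginary coefficients. Therefore, for $n\ge1$, $\Ima a_n(F_{a,b})$ is a combination of $n^\nu\sigma_{a-1}(n)$ and $n^\nu\sigma_{b-1}(n)$ with nonzero coefficients. Different pairs $(a,b)$ involve different functions of this kind. These functions are linearly independent: at a product $pp'$ of distinct primes, the monomial $p^\nu p'^{\,\nu+a-1}$ occurs only in $n^\nu\sigma_{a-1}(n)$.

At a prime $p$, each $\Ima a_p(F_{a,b})$ is a polynomial in $p$ of degree at most $k-4$. So some nontrivial real combination $F$ of the $F_{a,b}$ has $\Ima a_p(F)=0$ for all $p$. By linear independence, $F$ has a nonreal coefficient. It is then not modular, by \cite[Theorem~1.3(i)]{Yu}.
\end{proof}

\end{document}
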